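# A short proof that first-passage geodesics cross every pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacquet proved that in first-passage percolation on $\mathbb Z^d$, outside an event of exponentially small probability, every geodesic crosses any valid local pattern a linear number of times. His theorem needs no moment assumption and allows infinite passage times. We give a short proof. One local modification and a double count yield a recursion for the distribution function of the minimal number of crossings, and the theorem follows by iteration. The same recursion also gives a short proof for bounded passage times.

## 1. Introduction

### The theorem

Fix $d\ge2$. We write $|\cdot|$ for the $\ell^1$ norm, and all distances and balls refer to it. The edges of $\mathbb Z^d$ carry i.i.d. weights $T(e)\in[0,\infty]$ with law $\mathcal L$. For a path or a finite edge set $\gamma$, let $T(\gamma)$ be the sum of its weights. Let $t(y,y')$ be the infimum of $T(\gamma)$ over paths from $y$ to $y'$. A *geodesic* from $0$ to $x$ is a self-avoiding path $\gamma$ from $0$ to $x$ with $T(\gamma)=t(0,x)<\infty$. We write $\gamma[y,y']$ for the subpath of $\gamma$ between $y$ and $y'$.

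Let $r$ be the minimum of the support of $\mathcal L$. The law is *useful* if
$$\mathcal L(\{r\})<p_c\ \text{ when } r=0,\qquad \mathcal L(\{r\})<\vec p_c\ \text{ when } r>0,$$
where $p_c$ and $\vec p_c$ are the critical probabilities of bond percolation and oriented bond percolation. It is *bounded* if $\mathcal L([0,s])=1$ for some finite $s$, and *unbounded* otherwise. In particular, a law with an atom at $\infty$ is unbounded.

A *pattern* consists of a box $\Lambda=\prod_{i=1}^d\{0,\dots,L_i\}$, two distinct boundary vertices $u,v$ of $\Lambda$, and an event $A$ determined by the weights of the edges inside $\Lambda$. An *outward normal* at $y\in\Lambda$ is a unit lattice vector $\mathbf n$ with $y+\mathbf n\notin\Lambda$. The pattern is *valid* if:

- $\mathbb P(A)>0$;
- on $A$, some path in $\Lambda$ from $u$ to $v$ has finite time;
- when $\mathcal L$ is bounded, there are outward normals $\mathbf n_u\ne\mathbf n_v$ at $u$ and $v$.

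A self-avoiding path $\gamma$ *takes the pattern at* $y$ if it visits $y+u$ and $y+v$, its subpath between these two vertices lies in $y+\Lambda$, and the translate of $A$ to $y+\Lambda$ occurs. Let $N(\gamma)$ be the number of such $y$.

**Theorem 1.** *Let $\mathcal L$ be useful and unbounded, and let the pattern be valid. There are $\alpha,\beta_1,\beta_2>0$ such that for all $x\in\mathbb Z^d$,*
$$\mathbb P\big(\text{some geodesic $\gamma$ from $0$ to $x$ has } N(\gamma)<\alpha|x|\big)\le\beta_1e^{-\beta_2|x|}.\tag{1}$$

This is the main theorem of Jacquet [J2, Theorem 1.4]. His condition $t(0,x)<\infty$ is part of our definition of a geodesic. He also assumes $\mathcal L([0,\infty))>p_c$, which we do not need.

**Theorem 2.** *The same conclusion holds when $\mathcal L$ is useful and bounded and the pattern is valid.*

This is the bounded case of [J1, Theorem 1.4]. Together, the two theorems give the general statement [J2, Theorem 1.5].

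### Previous work

Van den Berg and Kesten [BK] introduced local resampling to show that the *expected* number of certain patterns on a geodesic is linear. Krishnan, Rassoul-Agha and Seppäläinen [KRS] proved further estimates of this kind. Andjel and Vares [AV] obtained the exponential bound (1) for the pattern consisting of one heavy edge. Jacquet treated general patterns, first under a moment assumption [J1] and then without one [J2].

The only earlier proof I know of that covers general patterns without a moment assumption is the one in [J2]. It modifies the box of a prescribed rank along a selected path, and must then recover that box from the modified weights. For this it uses penalized geodesics (an idea from [AV]), forbidden zones, an enlarged pattern with a recognizable boundary, and several stability lemmas and case distinctions. The outcome is one crossing of the pattern. A further renormalization gives linearly many.

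### What is new

The contribution of this paper is the proof. We do not recover the modified box, and only bound the number of candidates for it.

Suppose some geodesic has at most $k$ crossings. There are order $|x|$ places where a local modification forces every geodesic to take the pattern. After the modification, some geodesic has at most $k+K$ crossings, where $K$ is a constant. So there are only $O(k+K)$ places where the modification could have been made. If $F(k)$ is the probability that some geodesic has at most $k$ crossings, this gives
$$F(k)\le \frac{C(k+K)}{|x|}\,F(k+K)+Ce^{-c|x|}.$$
Iterating this inequality proves (1) directly, with none of the devices listed above.

Resampling between the first and last visits to a box, and summing over boxes, come from [BK]. Comparing the number of ways to insert a pattern with the number of ways to remove one is familiar from self-avoiding walks and lattice clusters [K, M].

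Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 proves Theorem 2 and is not needed for Theorem 1.

### External input

We use one estimate from first-passage percolation, which is also an input to [J2]. By [BK, Lemma 5.5], if $\mathcal L$ is useful, there are $\delta,c,C>0$ such that
$$\mathbb P\big(t(0,y)\le(r+\delta)|y|\big)\le Ce^{-c|y|}\qquad\text{for all }y\in\mathbb Z^d.\tag{2}$$
The weights in [BK] have finite mean. For general $\mathcal L$, apply that lemma to the smaller weights $\min(T(e),r+1)$. Their law is bounded and useful, and has the same $r$. We fix $\delta$ from now on.

We also use Menger's theorem in the following form: in a 2-connected graph, any two sets of two vertices each are joined by two vertex-disjoint paths, possibly of length zero. Section 4 uses Hoeffding's inequality.

## 2. The double count

From now on, "geodesic" means geodesic from $0$ to $x$. Let $N_{\min}$ be the minimum of $N(\gamma)$ over geodesics, with $N_{\min}=\infty$ if there is none. The event in (1) is $\{N_{\min}<\alpha|x|\}$.

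Given an integer $R\ge1$, put
$$B_z=\{y:|y-z|\le R\},\qquad S_z=\{y:|y-z|=R\},$$
and let $E_z$ be the set of edges with both ends in $B_z$. The distances from $z$ to two adjacent vertices differ by exactly one, so every edge of $E_z$ has an end in $B_z\setminus S_z$. Hence $E_z\cap E_{z'}=\emptyset$ when $|z-z'|\ge2R$.

Let $V=(4R+1)^d$, which bounds the number of vertices in a ball of radius $2R$. Let $K$ be the number of translates of $\Lambda$ that meet $B_0$. A star on a quantity means that it is computed for a second family of weights $T^*$.

**Lemma 3.** *Suppose $T^*=T$ off $E_z$. Let $\gamma,\gamma^*$ be self-avoiding paths such that every edge of $\gamma^*$ belongs to $\gamma$ or to $E_z$. Then $N^*(\gamma^*)\le N(\gamma)+K$.*

*Proof.* Suppose $\gamma^*$ takes the pattern in a translate of $\Lambda$ disjoint from $B_z$. The weights there are unchanged. The crossing subpath consists of edges of $\gamma$, so it is a subpath of $\gamma$. Thus $\gamma$ takes the pattern there too. ∎

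Call $z$ *marked* if every geodesic takes the pattern at some vertex of $B_z$.

**Proposition 4.** *Suppose there are $R\ge1$, $\eta>0$ and events $\{z\text{ is good}\}$, each determined by the weights on $E_z$, with the following properties.*

**(H1)** *For all $z$, $\ \mathbb P(z\text{ is not good})\le(4V)^{-2}$.*

**(H2)** *For all $k\ge0$ and all $x,z$ with $0,x\notin B_z$,*
$$\mathbb P(z\text{ is marked},\ N_{\min}\le k+K)\ \ge\ \eta\,\mathbb P\big(z\text{ is good and lies on a geodesic $\gamma$ with }N(\gamma)\le k\big).$$

*Then (1) holds.*

*Proof.* By increasing $\beta_1$, we may assume that $|x|$ is large. Put $m=\lfloor|x|/(2R)\rfloor-1$ and $F(k)=\mathbb P(N_{\min}\le k)$.

*Every path has many good vertices.* This is a standard Peierls argument. Given a self-avoiding path from $0$ to $x$, set $z_0=0$. For $1\le i\le m$, let $z_i$ be the last vertex of the path within distance $2R$ of $z_{i-1}$. Since $|x-z_i|\ge|x|-2Ri\ge2R$, the vertex $z_i$ is not $x$, and so $|z_i-z_{i-1}|=2R$. By the choice of last visits, $z_0,\dots,z_m$ are at mutual distance at least $2R$.

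There are at most $V^m$ sequences with these properties. For each one, the events $\{z_i\text{ is good}\}$ are independent. By (H1), the probability that at least $m/2$ of $z_1,\dots,z_m$ are not good is at most $2^m(4V)^{-m}$. So, outside an event of probability at most $2^{-m}$, every self-avoiding path from $0$ to $x$ contains at least $m/2$ good vertices $z$ with $0,x\notin B_z$.

*Few vertices are marked.* If $N_{\min}\le k+K$, some geodesic takes the pattern at no more than $k+K$ vertices. Every marked vertex is within distance $R$ of one of these. Hence at most $V(k+K)$ vertices are marked.

*The recursion.* Sum (H2) over all $z$ with $0,x\notin B_z$. The two preceding bounds give
$$V(k+K)\,F(k+K)\ \ge\ \eta\,\frac m2\,\big(F(k)-2^{-m}\big).$$
Let $j=\lfloor\eta m/(8VK)\rfloor$. Whenever $k+K\le2jK$, it follows that
$$F(k)\le\tfrac12F(k+K)+2^{-m}.$$
Apply this for $k=jK,(j+1)K,\dots,(2j-1)K$, and use $F(2jK)\le1$. We obtain
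$$\mathbb P(N_{\min}\le jK)\le2^{-j}+2^{1-m}.$$
Both $j$ and $m$ grow linearly in $|x|$, so (1) follows. ∎

## 3. Proof of Theorem 1

We verify (H2) by building a cheap tunnel through the pattern and making every other edge of $E_z$ very expensive.

**Lemma 5.** *There is a constant $C_0$ such that, for all large $R$ and all distinct $a,b\in S_0$, there are two vertex-disjoint self-avoiding paths from $\{a,b\}$ to $\{u,v\}$ that have at most $2R+C_0$ edges in total and whose inner vertices lie in $B_0\setminus(S_0\cup\Lambda)$.*

*Proof.* Fix a cube $Q=\{-h,\dots,h\}^d$ such that $\Lambda\subset Q\setminus\partial Q$, where $\partial Q=\{y:\|y\|_\infty=h\}$. Let $R>dh$.

Any two distinct vertices of the same norm $n\ge2$ have distinct neighbours of norm $n-1$. Indeed, if one of them has two nonzero coordinates, it has at least two such neighbours and can choose second. Otherwise they lie on different half-axes, and so do their inward neighbours.

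Starting from $a$ and $b$, we thus get two disjoint paths along which the norm decreases. Stop each at its first visit to $Q$. They have at most $R$ edges each and end at distinct vertices $a',b'\in\partial Q$.

From $u$ and $v$, follow straight rays along outward normals until they reach $\partial Q$, at $u'$ and $v'$. These rays are disjoint, because the nearest point of $\Lambda$ is $u$ along the first and $v$ along the second.

The graph induced on $\partial Q$ is 2-connected. For $d=2$ it is a cycle. For $d\ge3$ its faces are 2-connected grids, and adjacent faces share at least two vertices. By Menger's theorem, it contains two disjoint paths from $\{a',b'\}$ to $\{u',v'\}$. Concatenate the three pairs of paths and take $C_0=\#Q$. ∎

### Good vertices

By validity, there is a finite $C_1$ such that the event
$$A_1=A\cap\{\text{some path in $\Lambda$ from $u$ to $v$ has time at most }C_1\}$$
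has positive probability. With $c,C$ as in (2), choose $R$ so large that Lemma 5 applies and
$$(r+\delta/2)(2R+C_0)+C_1<2(r+\delta)R,\qquad VCe^{-cR}\le\tfrac12(4V)^{-2}.\tag{3}$$
If $\mathcal L$ has an atom at $\infty$, put $M=\infty$. Otherwise choose a finite $M$ with $\mathbb P(T(E_0)>M)\le\frac12(4V)^{-2}$. In both cases $\mathcal L([M,\infty])>0$.

Call $z$ *good* if $T(E_z)\le M$ and every path in $B_z$ from $z$ to $S_z$ has time at least $(r+\delta)R$. Then (H1) follows from (2), (3) and a union bound.

### The modification

Fix $z$ with $0,x\notin B_z$. Obtain $T^*$ from $T$ by independently resampling all the weights on $E_z$. Then $T^*$ has the same law as $T$.

Condition on $T$, and suppose that $z$ is good and lies on a geodesic $\gamma$ with $N(\gamma)\le k$. Let $a$ and $b$ be the first and last vertices of $\gamma$ in $B_z$. They are distinct vertices of $S_z$. Since $\gamma[a,b]$ passes through the good vertex $z$,
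$$T(\gamma[a,b])\ge2(r+\delta)R.\tag{4}$$

Lemma 5 gives two paths from $\{a,b\}$ to $\{z+u,z+v\}$. The *tunnel* is the union of these paths and the box $z+\Lambda$. The other edges of $E_z$ are *walls*. Consider the event that

- $T^*(e)\le r+\delta/2$ on the two paths;
- the translate of $A_1$ to $z+\Lambda$ occurs for $T^*$;
- $T^*(e)\ge M$ on the walls.

These requirements concern disjoint sets of edges. Their conditional probability is therefore at least
$$\eta:=\mathbb P(A_1)\,\min\big\{\mathcal L([r,r+\delta/2]),\ \mathcal L([M,\infty])\big\}^{\#E_0}>0.$$
To prove (H2), it suffices to show that on this event $z$ is marked for $T^*$ and $N^*_{\min}\le k+K$.

Let $\tau$ be the least $T^*$-time of a path from $a$ to $b$ in the tunnel. By (3) and (4), $\tau<T(\gamma[a,b])$. Replace $\gamma[a,b]$ by a self-avoiding tunnel path of time $\tau$. The rest of $\gamma$ meets $B_z$ only at $a$ and $b$. So the resulting path $\gamma^*$ is self-avoiding, and
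$$T^*(\gamma^*)=t(0,a)+\tau+t(b,x)<t(0,x).$$

Now let $\sigma$ be any self-avoiding path from $0$ to $x$ with $T^*(\sigma)<t(0,x)$. We have $T(\sigma)\ge t(0,x)$, and the two families of weights agree off $E_z$. Hence
$$T^*(\sigma\cap E_z)<T(\sigma\cap E_z)\le M.$$
So $\sigma$ uses an edge of $E_z$ and uses no wall. In particular it visits $B_z\setminus S_z$. The only edges leaving that set that are not walls are the two tunnel edges at $a$ and $b$. Therefore $\sigma\cap E_z$ is a single path through the tunnel between $a$ and $b$, and $\sigma$ takes the pattern at $z$. Moreover,
$$T^*(\sigma)\ge\tau+\min\{t(0,a)+t(b,x),\ t(0,b)+t(a,x)\}=T^*(\gamma^*),$$
where the equality holds because $a$ precedes $b$ on the geodesic $\gamma$.

It follows that $\gamma^*$ is a $T^*$-geodesic and that every $T^*$-geodesic takes the pattern at $z$. Thus $z$ is marked for $T^*$, and Lemma 3 gives $N^*_{\min}\le k+K$. This proves (H2), and Proposition 4 gives Theorem 1. ∎

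## 4. Bounded weights: proof of Theorem 2

We use Proposition 4 again. Walls can no longer be made impassable, so we place several copies of the pattern along cheap paths and show that a geodesic must cross one of them. Embedding the pattern in an oriented path is an idea also used in [J1].

Let $s$ be the maximum of the support of $\mathcal L$. We may assume that all weights lie in $[r,s]$. Usefulness gives $r<s$, so we can fix $\bar s$ with $\mathbb E\,T(e)<\bar s<s$. For a large integer $\ell$, put
$$\rho=\ell^5,\qquad R=\ell^6,\qquad \varepsilon=\frac{s-r}{\#E_0+3}.$$
Constants in $O(\cdot)$ depend only on $d$, $\mathcal L$ and the pattern. All estimates below hold once $\ell$ is large enough in terms of these data.

Call $z$ *good* if:

- for $h\in\{\rho,R\}$, every path in $B_z$ from $z$ to a vertex at distance $h$ from $z$ has time at least $(r+\delta)h$;
- every vertex of $S_z$ is joined to $z$ by a path in $B_z$ of time at most $\bar sR$.

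Apply (2) to the first condition, and Hoeffding's inequality along fixed shortest lattice paths to the second. By a union bound, $z$ fails to be good with probability exponentially small in $\ell^5$. Since $V$ is polynomial in $\ell$, (H1) holds.

By (2) and the Borel–Cantelli lemma, $t(0,y)\to\infty$ almost surely as $|y|\to\infty$. Hence geodesics exist almost surely.

To prove (H2), let $0,x\notin B_z$, and suppose that $z$ is good and lies on a geodesic $\gamma$ with $N(\gamma)\le k$. Let $D$ be the ball of radius $\rho$ about $z$. Let $a,b$ be the first and last vertices of $\gamma$ in $D$. Then $T(\gamma[a,b])\ge2(r+\delta)\rho$.

### Step 1: highways

Call a path *monotone* if it never uses two opposite steps. The length of each of its subpaths then equals the distance between the ends of that subpath.

Let $\omega$ be the path that goes straight from $u+\ell^2\mathbf n_u$ to $u$, then along a shortest lattice path to $v$, and then straight to $v+\ell^2\mathbf n_v$. Its middle part lies in $\Lambda$ and has no step $\mathbf n_u$ or $-\mathbf n_v$. Since $\mathbf n_u\ne\mathbf n_v$, the path $\omega$ is monotone. So for every unit lattice vector $\mathbf e$, either $\omega$ or its reversal has no step $-\mathbf e$.

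Let $g$ be the coordinatewise median of $a,b,z$. Go from $a$ to $g$ and then from $g$ to $b$, each time adjusting one coordinate after another. This gives a monotone path $\pi$ with at most $2\rho$ edges, made of at most $2d$ straight segments. The distance to $z$ decreases at each step before $g$ and increases at each step after $g$.

For each of these segments, say from $y$ to $y+h\mathbf e$, with $h\ge3\ell^4$, build a monotone *road* as follows. Start at $y+\ell^4\mathbf e$ and repeat the following $\lfloor h/\ell^4\rfloor-2$ times: traverse a translate of $\omega$, oriented to have no step $-\mathbf e$, and then make $\ell^4$ steps $\mathbf e$. Each translate of $\omega$ comes with a translate of $\Lambda$. A *highway* is a road together with these boxes.

By monotonicity, the boxes of a highway are disjoint, and each meets the road only in the middle part of its own copy of $\omega$. There are $O(\ell)$ copies of $\omega$, with $O(\ell^3)$ edges in total. So each highway stays within $O(\ell^3)$ of the segment from $y+\ell^4\mathbf e$ to $y+(h-\ell^4)\mathbf e$. By the properties of $\pi$, the highways are at distance at least $\ell^4/2$ from one another and from the complement of $D$.

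### Step 2: the modification

The *walls* are now the edges of $E_z$ that belong neither to a highway nor to $\gamma[0,a]\cup\gamma[b,x]$. Every edge inside $D$ is a wall or a highway edge.

Obtain $T^*$ by resampling the weights on a uniformly random subset of $E_z$, chosen independently of $T$. Again $T^*$ has the law of $T$. Consider the event that

- the translate of $A$ occurs for $T^*$ in each box of each highway;
- $T^*(e)\le r+\varepsilon$ on the other highway edges;
- $T^*(e)\ge\max\{T(e),s-\varepsilon\}$ on the walls;
- $T^*=T$ elsewhere.

It can be realized by resampling exactly the highway edges and the walls with $T(e)<s-\varepsilon$. So its conditional probability given $T$ is at least
$$\eta:=\Big(\tfrac12\min\big\{\mathbb P(A),\ \mathcal L([r,r+\varepsilon]),\ \mathcal L([s-\varepsilon,s])\big\}\Big)^{\#E_0}>0.$$

Assume that this event occurs. Then $T^*\ge T$ off the highways. We can travel from $a$ to $b$ along the roads, which have at most $2\rho+O(\ell^3)$ edges, bridging the gaps with $O(\ell^4)$ further edges. Hence
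$$t^*(a,b)\le2r\rho+O(\ell^4)\le T(\gamma[a,b])-\delta\rho.\tag{5}$$
Let $\sigma$ be any $T^*$-geodesic.

### Step 3: $\sigma$ takes the pattern in $D$

By (5), $T^*(\sigma)\le t(0,x)-\delta\rho\le T(\sigma)-\delta\rho$. So $\sigma$ uses at least $\delta\ell^5/s$ highway edges. Only $O(\ell)$ of them lie in boxes, and there are at most $2d$ roads. Hence $\sigma$ visits two vertices $p,q$ of one road that have a whole copy of $\omega$ between them on that road. For this step, translate coordinates so that this copy is $\omega$ and its box is $\Lambda$.

Comparison with the road gives $T^*(\sigma[p,q])\le r|p-q|+O(\ell)$. Every edge costs at least $r$, and every wall costs at least $(r+s)/2$. So $\sigma[p,q]$ contains $O(\ell)$ walls. It therefore cannot reach another highway or leave $D$, and it uses only walls and edges of this highway.

Delete the edges of $\Lambda$ from the highway. The components containing $u$ and $v$ are distinct, and each contains one of $p,q$. Let $\sigma'$ be a shortest subpath of $\sigma[p,q]$ joining these two components. It consists of walls and edges of $\Lambda$, so it has $O(\ell)$ edges. The road is monotone and the two end segments of $\omega$ have length $\ell^2$. The ends of $\sigma'$ must therefore be $u+i\mathbf n_u$ and $v+j\mathbf n_v$ for some $0\le i,j\le\ell^2$.

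Let $\phi(y)$ be the point of $\Lambda$ nearest to $y$. Along any edge, exactly one of $\phi(y)$ and $y-\phi(y)$ changes, and it changes by a unit vector. Let $\kappa$ be the number of edges of $\sigma'$ along which $y-\phi(y)$ changes. These edges are walls. Since $\mathbf n_u\neq\mathbf n_v$,
$$\kappa\ge|i\mathbf n_u-j\mathbf n_v|=i+j.$$
Each other edge of $\sigma'$ is either fixed by $\phi$, or is a wall that $\phi$ maps to an edge of $\Lambda$. In both cases, projection increases its cost by at most $\varepsilon$.

Replace $\sigma'$ by the path that follows the road from $u+i\mathbf n_u$ to $u$, then $\phi(\sigma')$ to $v$, and then the road to $v+j\mathbf n_v$. The new time minus the old time is at most
$$(i+j)(r+\varepsilon)-\kappa(s-\varepsilon)+\varepsilon\,\#E_0\ \le\ \varepsilon\,\#E_0-\kappa\,\varepsilon\,(\#E_0+1).$$
Since $\sigma'$ is optimal, $\kappa=0$. Thus $i=j=0$ and $\sigma'\subset\Lambda$, so $\sigma$ takes the pattern in this box. As $\sigma$ was arbitrary, $z$ is marked for $T^*$.

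### Step 4: some $T^*$-geodesic uses only edges of $\gamma$ and $E_z$

Let $a^*,b^*$ be the first and last vertices of $\sigma$ in $D$. Then $T^*(\sigma[a^*,b^*])\le2s\rho$. A path from $D$ that leaves $B_z$ contains a subpath in $B_z$ from $D$ to $S_z$ with no edge inside $D$. On that subpath $T^*\ge T$, so by goodness its time is at least $(r+\delta)R-s\rho>2s\rho$. Hence $\sigma[a^*,b^*]\subset B_z$.

The path $\sigma[0,a^*]$ has no highway edge, so each of its vertices $w$ satisfies
$$t^*(0,w)=T^*(\sigma[0,w])\ge t(0,w).\tag{6}$$
By (5), every $w\in\gamma[b,x]$ has $t^*(0,w)<t(0,w)$. Thus $\sigma[0,a^*]$ avoids $\gamma[b,x]$.

Let $y$ be the last vertex of $\sigma[0,a^*]$ on $S_z$, so that $\sigma[y,a^*]\subset B_z$. Suppose that $\sigma[y,a^*]$ also avoids $\gamma[0,a]$. Then it consists of walls, and (6) and goodness give
$$t^*(0,a^*)\ge t(0,y)+(s-\varepsilon)(R-\rho)\ge t(0,z)+(s-\bar s)R-O(\rho).$$
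This contradicts $t^*(0,a^*)\le t(0,a)+2s\rho\le t(0,z)+2s\rho$.

So $\sigma[y,a^*]$ contains a vertex $w$ of $\gamma[0,a]$. Since $T^*(\gamma[0,w])=t(0,w)$, inequality (6) shows that replacing $\sigma[0,w]$ by $\gamma[0,w]$ does not increase the $T^*$-time. Make the symmetric replacement at the end $x$, and erase loops. The result is a $T^*$-geodesic all of whose edges belong to $\gamma$ or to $E_z$.

By Lemma 3, $N^*_{\min}\le k+K$. Together with Step 3 this proves (H2), and Proposition 4 gives Theorem 2. ∎
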